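\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Fa}{\mathfrak a}\newcommand{\Fb}{\mathfrak b}\newcommand{\Fc}{\mathfrak c}
\newcommand{\Fg}{\mathfrak g}\newcommand{\Fh}{\mathfrak h}\newcommand{\Fn}{\mathfrak n}
\newcommand{\Fo}{\mathfrak o}\newcommand{\Fp}{\mathfrak p}\newcommand{\Fq}{\mathfrak q}
\newcommand{\Fs}{\mathfrak s}\newcommand{\Fu}{\mathfrak u}
\newcommand{\CB}{\mathcal B}\newcommand{\CE}{\mathcal E}\newcommand{\CO}{\mathcal O}
\newcommand{\CT}{\mathcal T}\newcommand{\CZ}{\mathcal Z}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\diag}{diag}
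\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\wh}{wh}\DeclareMathOperator{\GU}{GU}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{The unitary Ginzburg--Rallis multiplicities without a trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wan and Zhang showed that the Ginzburg--Rallis multiplicities add up to $1$ over a tempered Vogan $L$-packet of $\GU_6$, and to $2$ over one of $\mathrm U_6$. Their proof rests on a local relative trace formula. We give a direct proof, valid in every residual characteristic. We write the multiplicity as the difference of the dimensions of two finite-dimensional spaces, attached to a vertex and an edge of the tree of $\mathrm{PGL}_2$, and we compute this difference from the local character expansion.
\end{abstract}

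\maketitle

\section{Introduction and Main Results}

\subsection{Main results}
Let $F$ be a finite extension of $\mathbb Q_p$, let $E=F(\sqrt\alpha)$ be a quadratic field extension, and fix a nontrivial additive character $\psi$ of $F$. For $\varepsilon\in F^\times$, let $W_\varepsilon$ be the hermitian plane with matrix $\diag(-\varepsilon,1)$, and let $z\mapsto z^*$ be the adjoint on $\End_E(W_\varepsilon)$. For a $3\times3$ matrix $g$ with entries in $\End_E(W_\varepsilon)$, put $(g^\dagger)_{ij}=(g_{4-j,4-i})^*$, and define
$$G_\varepsilon=\{g\colon g^\dagger g=\lambda(g)\in F^\times\}.$$
This is a unitary similitude group in six variables. We fix a norm $\varepsilon_1$ from $E^\times$ and a non-norm $\varepsilon_2$, so that $G_{\varepsilon_1}$ is quasi-split and $G_{\varepsilon_2}$ is not.

Let $P_\varepsilon=M_\varepsilon U_\varepsilon$ be the block upper triangular parabolic subgroup, let $H_{0,\varepsilon}=\{\diag(h,h,h)\colon h\in\GU(W_\varepsilon)\}$, and put $H_\varepsilon=H_{0,\varepsilon}\ltimes U_\varepsilon$. Given characters $\chi_E$ of $E^\times$ and $\chi_F$ of $F^\times$, set
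$$\omega(h)=\chi_E(\det h)\chi_F(\lambda(h)),\qquad \xi(u)=\psi(\tr_{E/F}\tr u_{12}),$$
and let $\eta$ be the restriction of $\omega$ to the center. For a representation $\pi$ of $G_\varepsilon$ with central character $\eta$, the multiplicity is
$$m(\pi)=\dim\Hom_{H_\varepsilon}(\pi,\omega\otimes\xi).$$
Up to a change of basis in the third block, this is the model of \cite{WZ}. We will prove the two main theorems of that paper.

\begin{thm}\label{GU}
Assume that the tempered $L$-packets of $\GU_6$ have the properties {\rm(L1)} and {\rm(L2)} of Section \ref{packets}. For every tempered parameter $\phi$ of $\GU_6$ whose packet has central character $\eta$,
$$\sum_{i=1}^2\ \sum_{\pi\in\Pi_\phi(G_{\varepsilon_i})}m(\pi)=1.$$
\end{thm}

For the unitary group $G'_\varepsilon=\ker\lambda$, define $m(\pi)$ in the same way, using $H'_\varepsilon=H_\varepsilon\cap G'_\varepsilon$ and the restriction of $\omega\otimes\xi$.

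\begin{thm}\label{U}
For every tempered parameter $\phi$ of $\mathrm U_6$ whose packet has as central character the restriction of $\eta$,
$$\sum_{i=1}^2\ \sum_{\pi\in\Pi_\phi(G'_{\varepsilon_i})}m(\pi)=2.$$
\end{thm}

Both follow from a statement that does not mention $L$-packets. Write $\theta_\pi$ for the character of $\pi$, and $\wh(\pi)$ for the dimension of its space of Whittaker functionals. On $G_{\varepsilon_2}$ we set $\wh(\pi)=0$. We say that regular semisimple elements $g_i\in G_{\varepsilon_i}$ \emph{match} if they have the same characteristic polynomial and the same similitude factor.

\begin{thm}\label{general}
For $i=1,2$, let $\Pi_i$ be a tempered representation of $G_{\varepsilon_i}$ of finite length with central character $\eta$. If $\theta_{\Pi_1}(g_1)=-\theta_{\Pi_2}(g_2)$ whenever $g_1$ and $g_2$ match, then
$$m(\Pi_1)+m(\Pi_2)=\wh(\Pi_1).$$
\end{thm}

\begin{rmk}
The assumption in Theorem \ref{GU} is part of the one made in \cite[Conjecture 2.5]{WZ}. Along the way we also recover the multiplicity formula of \cite{WZ}; see Theorem \ref{formula}.
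\end{rmk}

\subsection{Remarks on the proofs}
The proof in \cite{WZ} follows the method created by Waldspurger \cite{W10} for the Gan--Gross--Prasad conjecture, and developed by Beuzart-Plessis \cite{B15} and Wan \cite{Wan15,Wan16}. It establishes a local trace formula for strongly cuspidal functions. This requires truncation, weighted orbital integrals and characters, the Plancherel formula, and an induction over the reduced models. Ge, Mukherjee and Zhai \cite{GMZ} have since proved that $m(\pi)\le1$ for every irreducible $\pi$ of $G_\varepsilon$, which does not address the existence of a distinguished member of the packet. We use none of these results or tools.

The group $\Gamma=H_{0,\varepsilon}/E^\times$ is compact or is $\mathrm{PGL}_2(F)$, and $m(\pi)$ is the dimension of the $\Gamma$-coinvariants of a twisted Jacquet module $V$. To each vertex or edge $\sigma$ of the tree of $\Gamma$ we attach finite-dimensional subspaces $V_{n,\sigma}$ which exhaust $V$ as $n\to\infty$. They give a complex of length one. For large $n$ its cokernel has dimension $m(\pi)$, and its kernel is zero when $\pi$ is tempered (Theorem \ref{EP}). Thus $m(\pi)$ is a difference of two integrals of traces over compact groups. Away from the identity, these traces are germs of $\theta_\pi$, and their contributions cancel between the two forms of $G$. Near the identity, a scaling argument leaves only a constant times $\wh(\pi)$. One principal series shows that the constant is $1$.

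Several of the ideas are borrowed. Prasad \cite{Pr} proposed that formulas of Waldspurger's type compute an Euler--Poincar\'e characteristic, and that higher $\Ext$ groups vanish for tempered representations. For other models, Cai--Fan \cite{CF} and Chen \cite{Ch} proved such vanishing and deduced the Euler--Poincar\'e formula from the known multiplicity formula. Here we go in the opposite direction. Our complex is modelled on the coefficient systems of Schneider and Stuhler \cite{SS}, and we use Kottwitz's Euler--Poincar\'e function \cite{Kot}. The compact subgroups of Section \ref{model} are variants of those of Rodier \cite{Ro} and M\oe glin--Waldspurger \cite{MW}; see \cite{De} for a recent use together with Slodowy slices. Proposition \ref{regular} is close to Konno's twisted version \cite{Kon} of their computation. Lowering the level by moving in the building goes back to Moy and Prasad \cite{MP}. Isolating regular germs by homogeneity, and testing on induced representations, are familiar from \cite{B15,BW}. The new ingredients are Theorem \ref{EP} and the cancellation in Proposition \ref{cancel}, which together replace the trace formula.

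\subsection{Organization of the paper}
Section \ref{prelim} lists the standard facts that we use. Section \ref{model} constructs the finite-dimensional subspaces of $V$. In Section \ref{mult} we state the Euler--Poincar\'e formula and derive the multiplicity formula from it, and in Section \ref{mainproof} we deduce the main theorems. The Euler--Poincar\'e formula is proved in Section \ref{EPproof}, using only Sections \ref{prelim} and \ref{model}. Appendix \ref{app} treats the principal series by the orbit method.

\section{Preliminaries}\label{prelim}

\subsection{Notation and conventions}
Except when we compare the two groups, we fix $\varepsilon$ and omit it. Let $\Fo$, $\varpi$ and $q$ be the ring of integers, a uniformizer and the residual cardinality of $F$. Gothic letters denote Lie algebras, and $Z_G=E^\times$ is the center. A lattice is a compact open $\Fo$-submodule. On $\Fg$ we use the form $\langle X,Y\rangle=\frac12\tr_{E/F}\tr(XY)$, and we put $\Lambda^\perp=\{Y\colon\psi(\langle Y,\Lambda\rangle)=1\}$. We write $\avg$ for an integral against a Haar measure of mass one, and $\pr(C)$ for the projector onto the invariants of a compact group $C$.

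Throughout, $\pi$ is a finite direct sum of irreducible tempered representations with central character $\eta$. Then $\pi$, $\eta$ and $\omega$ are unitary. Suppose that $a$ is central in a Levi factor of a parabolic subgroup and contracts its unipotent radical $N$. By Harish-Chandra's estimate \cite[Lemme II.1.1 and \S III.2]{W03}, for each $v\in\pi$ there is $d$ such that
\begin{equation}\label{decay}
|(\pi(a^j)v,v)|\ll|\det(\Ad a|_{\Fn})|^{j/2}j^d\qquad(j\ge1).
\end{equation}

We also use the following consequence of the Campbell--Hausdorff formula. Let $\Lambda$ be a lattice, conjugate into a small neighborhood of $0$, with $[\Lambda,\Lambda]\subset p^2\Lambda$. Then $\exp\Lambda$ is a group, $\exp$ preserves the Haar measures of mass one, and
\begin{equation}\label{BCH}
\log(\exp X\exp Y)\in X+Y+\tfrac12[\Lambda,\Lambda]\qquad(X,Y\in\Lambda).
\end{equation}
If $\Lambda=\Lambda_1+\Lambda_2$, then $\exp\Lambda_1$ and $\exp\Lambda_2$ topologically generate $\exp\Lambda$.

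\subsection{Germs of characters}
Let $x\in G$ be semisimple, with centralizer $G_x$. For a nilpotent orbit $\CO\subset\Fg_x$, let $\mu_\CO$ be the invariant measure whose density at $Y\in\CO$ is self-dual for $\psi(\langle Y,[\cdot,\cdot]\rangle)$. It satisfies
\begin{equation}\label{homog}
\mu_\CO(\varpi^{-2}A)=q^{\dim\CO}\mu_\CO(A).
\end{equation}
By \cite[Theorem 16.2]{HC}, there are unique constants $c_{\pi,\CO}(x)$ such that $\theta_\pi(x\exp X)=\sum_\CO c_{\pi,\CO}(x)\hat\mu_\CO(X)$ near $0$ in $\Fg_x$. If a lattice $\Lambda\subset\Fg_x$ is $G_x$-conjugate into this neighborhood and $Y\in\Fg_x$, it follows that
\begin{equation}\label{germ}
\avg_{X\in\Lambda}\theta_\pi(x\exp X)\psi(-\langle Y,X\rangle)=\sum_\CO c_{\pi,\CO}(x)\,\mu_\CO(Y+\Lambda^\perp).
\end{equation}
The nilpotent orbits of $\Fg$ have even dimension at most $30$. If $G$ is not quasi-split, none has dimension $30$. If $G$ is quasi-split, exactly one does, because $G$ surjects onto the $F$-points of its adjoint group by Hilbert's Theorem 90. Its coefficient at $x=1$ is $\wh(\pi)$, by Rodier's theorem \cite{Ro,MW,Va}.

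\subsection{The group $\Gamma$ and its tree}\label{tree}
The elements $b\in\End_E(W)$ for which $b^*$ is the adjugate of $b$ form a quaternion algebra $B$ over $F$. It is split exactly when $G$ is quasi-split. We have $H_0=E^\times B^\times$, so $\Gamma=H_0/Z_G=B^\times/F^\times$. Let $B^0$ be the space of elements of trace zero.

If $B$ is split, the vertices $z$ of the tree of $\Gamma$ correspond to the maximal orders $B_z$. For an edge $\{z,z'\}$ put $B_{\{z,z'\}}=B_z\cap B_{z'}$; this order contains $\varpi B_z$. We will use two elementary facts.
\begin{itemize}
\item[(T1)] If $X\in B$ is integral over $\Fo$, then $\CT(X)=\{z\colon X\in B_z\}$ is a nonempty subtree. For $r\ge0$, we have $\varpi^rX\in B_z$ if and only if $z$ is within distance $r$ of $\CT(X)$.
\item[(T2)] If $X\ne0$ is nilpotent, every vertex $z_0$ starts a ray $z_0,z_1,\dots$ with $FX\cap B_{z_j}=\varpi^{-j}(FX\cap B_{z_0})$.
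\end{itemize}
Fix a vertex $y$ and an edge $\kappa=\{y,y'\}$. Let $K=\Gamma_y$ and $J=\Gamma_\kappa$ be their stabilizers, let $I=K\cap J$, and let $\sgn$ be the nontrivial character of $J/I$. Then $[K:I]=q+1$, and $K$ and $J$ generate $\Gamma$. If $B$ is a division algebra, the tree is a single vertex $y$, the order $B_y$ is the maximal order, and $K=\Gamma$. \emph{In that case all terms involving an edge are to be omitted.}

For $k\ge1$ let $\Gamma_{\sigma,k}$ be the image of $1+\varpi^kB_\sigma$ in $\Gamma$, and let $\Omega_k$ be the image of $\{1+\varpi^kX\colon X\text{ integral}\}$. The set $\Omega_k$ is open, closed and invariant under conjugation. Every element $h$ outside it is regular semisimple, and we put $D(h)=|\det(1-\Ad h)_{B/F[h]}|$.

By \cite[Theorem 2]{Kot}, the orbital integral of $1_K/\vol(K)-\sgn\cdot1_J/\vol(J)$ at a strongly regular element is $0$ if the element is not elliptic. It is $1$ if the element is elliptic and its centralizer is given mass one. So for a locally constant class function $\Phi$ on $\Gamma\smallsetminus\Omega_k$, the Weyl integration formula gives
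\begin{equation}\label{weyl}
\int_{\Gamma\smallsetminus\Omega_k}\Big(\frac{1_K}{\vol K}-\frac{\sgn\cdot1_J}{\vol J}\Big)\Phi=\frac12\sum_T\int_{T\smallsetminus\Omega_k}D(t)\Phi(t)\,dt.
\end{equation}
Here $T=F'^\times/F^\times$ has mass one, and $F'$ runs over the quadratic field extensions of $F$, each of which embeds in $B$ uniquely up to conjugacy.

\subsection{The $L$-packets}\label{packets}
A tempered parameter $\phi$ should determine finite sets of irreducible tempered representations of the two groups, with a common central character and the following properties.
\begin{itemize}
\item[(L1)] For each Whittaker datum of the quasi-split group, exactly one member of the packet is generic.
\item[(L2)] The sums of the characters over the two sets take opposite values at matching elements.
\end{itemize}
For $\mathrm U_6$ these properties come from the endoscopic classification \cite{Mok,KMSW} and from \cite{Kon}. For $\GU_6$ they are the assumption of Theorem \ref{GU}.

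\section{The model $(G,H)$}\label{model}

Let $V$ be the quotient of $\pi$ by the span of the vectors $\pi(u)v-\xi(u)v$ with $u\in U$. The group $\Gamma$ acts on $\pi$ and on $V$ by $hv=\omega(h)^{-1}\pi(h)v$, and $m(\pi)=\dim V_\Gamma$.

\subsection{The Lie algebra}
Grade $\Fg=\bigoplus_{j=-2}^2\Fg_j$ by block diagonals, so that $\Fu=\Fg_1\oplus\Fg_2$. Put $\bar\Fu=\Fg_{-1}\oplus\Fg_{-2}$ and $\bar\Fp=\Fg_0\oplus\bar\Fu$. In terms of block matrix units, let
$$f=E_{21}-E_{32},\qquad e=E_{12}-E_{23},\qquad\beta(X,Y)=\langle f,[X,Y]\rangle.$$
Then $\xi(\exp X)=\psi(\langle f,X\rangle)$ for $X\in\Fu$. The elements $2e$ and $f$ lie in an $\mathfrak{sl}_2$-triple centralized by $H_0$. Let $\Fg^f$ and $\Fs$ be the centralizers of $f$ and $e$, and let $\Fc=[e,\bar\Fu]$. We have graded $\Gamma$-stable decompositions
$$\Fg=\Fu\oplus\Fc\oplus\Fg^f=\Fs\oplus[f,\Fg],\qquad\bar\Fp=\Fc\oplus\Fg^f.$$
The space $\Fs$ is dual to $\Fg^f$ and orthogonal to $\Fu\oplus\Fc$. The form $\beta$ has radical $\Fg^f\supset\Fh_0$, vanishes on $\Fu\times\Fu$ and on $\bar\Fp\times\bar\Fp$, and puts the $12$-dimensional spaces $\Fu$ and $\Fc$ in duality. For a lattice $\Fa$ in one of these two spaces, $\Fa^\vee$ denotes its dual in the other with respect to $\psi\circ\beta$.

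The elements of $\Fs$ are the matrices $z_0+z_1e+z_2e^2$ with $z_0\in E\oplus B^0$, $z_1\in F\oplus\sqrt\alpha B^0$ and $z_2\in\sqrt\alpha F\oplus B^0$. As $\Gamma$-modules,
\begin{equation}\label{modules}
\Fs\cong F^4\oplus(B^0)^3,\qquad\Fu\cong F^3\oplus(B^0)^3,\qquad\Fg\cong F^{10}\oplus(B^0)^9.
\end{equation}

\subsection{Finite-dimensional subspaces of $V$}
Let $\gamma=\diag(\varpi^{-2},1,\varpi^2)$ and $\delta=\varpi\Ad(\gamma)$. Then $\delta$ is multiplication by $\varpi^{1-2j}$ on $\Fg_j$. It commutes with $\Gamma$, preserves $\beta$, and satisfies
$$[\delta X,\delta Y]=\varpi\delta[X,Y],\qquad\langle f,\delta X\rangle=\varpi^{-1}\langle f,X\rangle.$$
\emph{From now on, every assertion involving $n$ is made for $n$ sufficiently large, in terms of $\pi$ and of the finitely many lattices and compact sets involved.} For $X,Y$ in a bounded set, the Campbell--Hausdorff formula gives $\exp(\delta^nX)\exp(\delta^nY)=\exp(\delta^nZ)$ with
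\begin{equation}\label{product}
Z=X+Y+O(\varpi^n),\qquad\langle f,\delta^nZ\rangle=\langle f,\delta^n(X+Y)\rangle+\tfrac12\beta(X,Y)+O(\varpi^n).
\end{equation}

Call a lattice $L=\Fa\oplus\Fb\oplus R$ \emph{admissible} if $\Fa\subset\Fu$, $\Fb\subset\Fc$ and $R\subset\Fg^f$ are graded lattices with $\Fb\subset\Fa^\vee$. Call it \emph{small} if moreover $\Fb\subset2\Fa^\vee$. For admissible $L$, it follows from \eqref{product} that
$$K_n(L)=\exp(\delta^nL)=\exp(\delta^n\Fa)\exp(\delta^n(\Fb\oplus R))$$
is a group with the character
$$\xi_n(\exp\delta^nZ)=\psi\big(\langle f,\delta^nZ\rangle-\tfrac12\beta(Z_+,Z_-)\big),$$
where $Z_+\in\Fu$ and $Z_-\in\bar\Fp$ are the components of $Z$. This character is $\xi$ on the first factor and is trivial on the second. If $L$ is small, the term $\frac12\beta(Z_+,Z_-)$ can be omitted.

Let $\pi_n(L)$ be the $\xi_n$-eigenspace of $K_n(L)$ in $\pi$, and let $\pr(L)$ be its projector. This space is finite-dimensional. We abbreviate $\pi_n(\Fa\oplus\Fa^\vee\oplus R)$ to $\pi_n(\Fa,R)$. Put
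$$\rho(X)=\psi(-\langle f,\delta^nX\rangle)\pi(\exp\delta^nX),\qquad\pr(\Fa)=\avg_{X\in\Fa}\rho(X).$$
The operator $\pr(\Fa)$ does not change the image of a vector in $V$.

Suppose that $\psi(\frac12\beta(\Lambda,L))=1$ for a lattice $\Lambda\supset L$. For $X\in\Lambda$, the set $\exp(\delta^n(X+L))$ is both a left and a right coset of $K_n(L)$. So by \eqref{product}, $\rho(X)$ preserves $\pi_n(L)$, acts on it through $X\bmod L$, and satisfies there the Heisenberg relation
\begin{equation}\label{heis}
\rho(X)\rho(Y)=\psi(\tfrac12\beta(X,Y))\rho(X+Y)\qquad(X,Y\in\Lambda).
\end{equation}
Given $\Lambda$, any finitely many spaces $\pi_n(L')$ lie in such a $\pi_n(L)$. We may therefore use \eqref{heis} freely. In particular, the operators $\rho(Y)$ with $Y\in\Fg^f$ are central.

\begin{lem}\label{projection}
Let $L=\Fa\oplus\Fa^\vee\oplus R$, let $v\in\pi_n(\Fa_1,R_1)$, and let $\Fa'\supset\Fa+\Fa_1$. Then $\pr(\Fa')v\in\pi_n(\Fa',R_1)$, and
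$$\pr(L)\pr(\Fa')v=[\Fa':\Fa+\Fa_1]^{-1}\pr(L)v.$$
\end{lem}
\begin{proof}
The first assertion is clear from \eqref{heis}. For $X\in\Fa+\Fa_1$ we have $\pr(L)\rho(X)v=\pr(L)v$. For any other $X\in\Fa'$, the lattice $\Fa^\vee\cap\Fa_1^\vee$ acts on $\rho(X)v$ by a nontrivial character, so $\pr(L)\rho(X)v=0$.
\end{proof}

\begin{lem}\label{embed}
The map $\pi_n(\Fa,R)\to V$ is injective, and its image $V_n(R)$ does not depend on $\Fa$. We have $V_n(R)\subset V_n(\delta R)=V_{n+1}(R)$, and the union of these spaces is $V$.
\end{lem}
\begin{proof}
For $\Fa\subset\Fa'$, the map $\pr(\Fa')\colon\pi_n(\Fa,R)\to\pi_n(\Fa',R)$ is injective by Lemma \ref{projection}. The same argument with $\Fu$ and $\Fc$ exchanged gives an injection in the other direction. Hence the map is bijective, and the image in $V$ is independent of $\Fa$.

Take $\Fa'=\delta\Fa$, and note that $\pi_n(\delta\Fa,R)\subset\pi_n(\delta\Fa,\delta R)=\pi_{n+1}(\Fa,R)$. Thus for all large $n$, averaging against $\xi^{-1}$ over $\exp(\delta^{n+1}\Fa)$ embeds $\pi_n(\Fa,R)$ in $\pi_{n+1}(\Fa,R)$. These groups increase to $U$, and a vector vanishes in $V$ only if one of these averages kills it. This proves injectivity and the inclusion.

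Finally, any $v\in\pi$ is fixed by $\exp(\delta^n(\Fa^\vee\oplus R))$ for large $n$. Then $\pr(\Fa)v$ lies in $\pi_n(\Fa,R)$ and has the same image as $v$.
\end{proof}

\begin{lem}\label{trace}
If $h\in\Gamma$ stabilizes the admissible lattice $L=\Fa\oplus\Fb\oplus R$, then
$$\tr(h|\pi_n(L))=\#(\Fb^\vee/\Fa)^h\cdot\tr(h|V_n(R)).$$
\end{lem}
\begin{proof}
By \eqref{heis}, the eigenspaces of $\Fa^\vee/\Fb$ in $\pi_n(L)$ are the spaces $\rho(X)\pi_n(\Fa,R)$ for $X\in\Fb^\vee/\Fa$. They are permuted by $h$. If $hX\equiv X\bmod\Fa$, then $h\rho(X)v=\rho(X)hv$ for $v\in\pi_n(\Fa,R)$.
\end{proof}

\subsection{Decomposition along $\Fs$}
A \emph{ball} is a coset $\CB=s+S$ of a graded lattice $S\subset\Fs$. Let $S^\circ=S^\perp\cap\Fg^f$, and choose $R\subset S^\circ$ with $\psi(\langle s,R\rangle)=1$. Define $V_n[\CB]$ to be the image in $V$ of
$$\{v\in\pi_n(\Fa,R)\colon\rho(Y)v=\psi(\langle s,Y\rangle)v\ \text{ for all }Y\in S^\circ\}.$$
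This does not depend on $R$. It does not depend on $\Fa$ either, since $\pr(\Fa')$ commutes with $\rho(Y)$. Lemma \ref{embed} and Fourier analysis on finite abelian groups give the following properties.
\begin{itemize}
\item[(V1)] If a ball is a finite disjoint union of balls $\CB_i$, its space is $\bigoplus_iV_n[\CB_i]$.
\item[(V2)] We have $hV_n[\CB]=V_n[h\CB]$ for $h$ in any given compact subset of $\Gamma$.
\item[(V3)] For $Y\in\Fh_0\cap S^\circ$, the element $\exp(\varpi^nY)$ acts on $V_n[s+S]$ by $\psi(\langle s,Y\rangle)$.
\item[(V4)] We have $V_n[S]=V_n(S^\circ)$ and $V_{n+1}[S]=V_n[S^+]$, where $S^+$ is obtained by multiplying the part of $S$ of degree $j$ by $\varpi^{-1-2j}$.
\end{itemize}

Let $\CZ\subset\Fs$ be the set of elements $\sqrt\alpha\,b_1e+b_2e^2$ such that $b_1,b_2\in FX$ for some nilpotent $X\in B^0$. If $B$ is a division algebra, then $\CZ=\{0\}$.

\begin{lem}\label{support}
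If $s=z_1e+z_2e^2\in\Fs$ is not in $\CZ$, there is a ball $\CB\ni s$ with $V_n[\CB]=0$ for large $n$.
\end{lem}
\begin{proof}
Since $f^3=0$, the polynomial $\tr(f+tZ)^j$ is divisible by $t$ for $j=2,3$, and by $t^2$ for $j=4,5,6$. Let $Q_j(Z)$ be the coefficient of this power of $t$. Conjugating by $\exp(tY)$ shows that $Q_j(Z+[f,Y])=Q_j(Z)$. Multiplying out the block matrices gives
$$(Q_2,\dots,Q_6)(s)=(4\tr z_1,\ 3\tr z_2,\ 8\tr z_1^2,\ 10\tr z_1z_2,\ 3\tr z_2^2).$$
If all five vanish, then $z_1=\sqrt\alpha\,b_1$ and $z_2=b_2$, where $b_1,b_2$ span a totally isotropic subspace of $B^0$. This means that $s\in\CZ$. So we can choose $j$ and a ball $\CB=s+S$ on which $Q_j$ has no zero.

Take a small lattice $L=\Fa\oplus\Fb\oplus S^\circ$. If $V_n[\CB]\ne0$, then $K_n(L)$ has an eigenvector in $\pi$ with the character $\exp\delta^nX\mapsto\psi(\langle f,\delta^nX\rangle+\langle s,X\rangle)$. After conjugation by $\gamma^n$, formula \eqref{germ} gives the multiplicity of this character as
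$$\sum_\CO c_{\pi,\CO}(1)\,\mu_\CO\big(\varpi^{-2n}f+\varpi^{-n}(s+L^\perp)\big).$$
Hence $f+\varpi^nZ_n$ is nilpotent for some $Z_n\in s+L^\perp$. If this happens for infinitely many $n$, a limit point $Z$ of the $Z_n$ satisfies $Q_j(Z)=0$. But $Z\in\CB+[f,\Fg]$, a contradiction.
\end{proof}

\section{The Euler--Poincar\'e formula and the multiplicity formula}\label{mult}

\subsection{The Euler--Poincar\'e formula}
Using \eqref{modules}, define a \emph{standard family} to be a family of lattices in $\Fs$, indexed by the vertices and edges $\sigma$ of the tree, of the form
$$S_\sigma=S^0\oplus\bigoplus_{j=0}^2\varpi^{r_j}(B_\sigma\cap B^0).$$
Here the graded lattice $S^0\subset F^4$ and the integers $r_j$ do not depend on $\sigma$. Put $V_{n,\sigma}=V_n[S_\sigma]$. This is a finite-dimensional representation of the stabilizer $\Gamma_\sigma$, and we write $t_{n,\sigma}$ for its character.

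\begin{thm}\label{EP}
For every standard family and all large $n$,
$$m(\pi)=\dim V_{n,y}^K-\dim V_{n,\kappa}^{J,\sgn}=\frac1{\vol K}\int_Kt_{n,y}-\frac1{\vol J}\int_J\sgn\cdot t_{n,\kappa}.$$
\end{thm}

The proof is in Section \ref{EPproof}. In the rest of this section we evaluate the right-hand side.

\subsection{The regular elements}
Let $h\in H_0$ be regular semisimple. Over $\bar F$ we have $\Fg_h\cong\mathfrak{gl}_3\times\mathfrak{gl}_3\times\mathfrak{gl}_1$, and $f$ is a regular nilpotent element of $\Fg_h$. Let $c_\pi(h)$ be the coefficient $c_{\pi,\CO}(h)$ of the orbit of $f$. The function $\omega^{-1}c_\pi$ descends to a class function on the regular semisimple elements of $\Gamma$. It is locally constant, because each $\hat\mu_\CO$ is invariant under translation by the center of $\Fg_h$.

\begin{prop}\label{regular}
Fix $k\ge1$. For large $n$ we have $t_{n,\sigma}=D^3\omega^{-1}c_\pi$ on $\Gamma_\sigma\smallsetminus\Omega_k$.
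\end{prop}
\begin{proof}
By compactness and conjugation invariance, we may let $h$ vary in a small compact open set of regular elements of a maximal torus of $H_0$, with image in $\Gamma_\sigma$. All estimates below are uniform on this set. Write $\Fg=\Fg_h\oplus\Fq$, where $\Fq=(\Ad h-1)\Fg$.

Choose a small lattice $L=\Fa\oplus\Fb\oplus S_\sigma^\circ$, stable under all these $h$, with $\Fa=\Fa_h\oplus\Fa_\Fq$ and $\Fb=\Fb_h\oplus\Fb_\Fq$ compatible with this decomposition. Put
$$L'=\{(X,Y)\in\Fq\times\Fg_h\colon(\Ad h^{-1}-1)X+Y\in L\}.$$
After shrinking $\Fa$ and $\Fb$, we may assume that
\begin{equation}\label{tiny}
(\Ad h-1)^{-1}\Fa_\Fq\subset\Fb^\vee,\qquad\psi(\tfrac12\beta(\Ad h^{-1}X,X))=1\quad\text{for }(X,Y)\in L'.
\end{equation}
Since $\gamma$ commutes with $h$,
$$\tr(\pi(h)|\pi_n(L))=\avg_{Z\in L}\theta_\pi(h\exp\varpi^nZ)\,\psi(-\varpi^{-n}\langle f,Z\rangle).$$
Change variables by $h\exp(\varpi^nZ)=\exp(\varpi^nX)\,h\exp(\varpi^nY)\exp(-\varpi^nX)$. Then
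$$Z=(\Ad h^{-1}-1)X+Y+\tfrac12\varpi^n\big([\Ad h^{-1}X+X,Y]-[\Ad h^{-1}X,X]\big)+O(\varpi^{2n}),$$
and $(X,Y)\mapsto Z$ is a bijection $L'\to L$ preserving the measures of mass one. Now $f$ is orthogonal to $\Fq$, which contains $[\Fq,\Fg_h]$. So \eqref{tiny} gives $\psi(\varpi^{-n}\langle f,Z\rangle)=\psi(\varpi^{-n}\langle f,Y\rangle)$. Let $L_h$ be the projection of $L$ to $\Fg_h$, with dual lattice $L_h^\perp\subset\Fg_h$. By \eqref{germ} and \eqref{homog}, the trace equals
$$\avg_{Y\in L_h}\theta_\pi(h\exp\varpi^nY)\,\psi(-\varpi^{-n}\langle f,Y\rangle)=\sum_\CO c_{\pi,\CO}(h)\,q^{n\dim\CO}\mu_\CO(f+\varpi^nL_h^\perp).$$

Near $f$, the nilpotent cone of $\Fg_h$ coincides with the orbit of $f$, which is a submanifold with tangent space $[\Fg_h,f]$. So only this orbit contributes. Its term is $c_\pi(h)$ times the self-dual volume of
$$\{X\in\Fg_h/\Fg_h^f\colon[X,f]\in L_h^\perp\}=\Fb_h^\vee\oplus\Fa_h^\vee,$$
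where the duals are taken inside $\Fg_h$. This volume is $[\Fb_h^\vee:\Fa_h]$. On the other hand, \eqref{tiny} and \eqref{modules} give
$$\#(\Fb^\vee/\Fa)^h=[\Fb_h^\vee:\Fa_h]\cdot|\det(1-\Ad h)_{\Fu\cap\Fq}|^{-1}=[\Fb_h^\vee:\Fa_h]\,D(h)^{-3}.$$
The proposition now follows from Lemma \ref{trace}.
\end{proof}

\subsection{The remaining elements}
With the tori $T$ of \eqref{weyl}, define
$$\CE_k(\pi)=\frac12\sum_T\int_{T\smallsetminus\Omega_k}D(t)^4\omega(t)^{-1}c_\pi(t)\,dt.$$

\begin{prop}\label{cancel}
For every standard family, every $k\ge1$ and all large $n$,
\begin{equation}\label{local}
m(\pi)-\CE_k(\pi)=\sum_{\sigma\in\{y,\kappa\}}(-1)^{\dim\sigma}\frac{\dim V_{n,\sigma}^{\Gamma_{\sigma,k}}}{[\Gamma_\sigma:\Gamma_{\sigma,k}]}.
\end{equation}
\end{prop}
\begin{proof}
In Theorem \ref{EP}, the complement of $\Omega_k$ contributes $\CE_k(\pi)$, by Proposition \ref{regular} and \eqref{weyl}. The subgroups $\Gamma_{\sigma,k}$ contribute the right-hand side of \eqref{local}. If $B$ is a division algebra, nothing is left. So let $B$ be split. We must show that the contributions of the two sets $\Omega_k\cap\Gamma_\sigma\smallsetminus\Gamma_{\sigma,k}$ cancel.

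Represent $h\in\Omega_k$ by $1+\varpi^kX$ with $X$ integral. The subtree $\CT(X)$ depends only on $h$, and $h\in\Gamma_{\sigma,k}$ if and only if $\sigma\subset\CT(X)$. By (T1), $h$ fixes exactly the vertices within distance $k$ of $\CT(X)$. In particular, $h$ inverts no edge. Let $A$ be the set of $h\in\Omega_k\cap K$ for which $y'$ is strictly closer to $\CT(X)$ than $y$ is. Then $\Omega_k\cap K\smallsetminus\Gamma_{y,k}$ is a disjoint union of $q+1$ conjugates of $A$ under $K$. Likewise $\Omega_k\cap J\smallsetminus\Gamma_{\kappa,k}$ is a disjoint union of two conjugates of $A$ under $J$. Since $(q+1)/\vol K=2/\vol J$, it suffices to prove that $t_{n,y}=t_{n,\kappa}$ on $A$.

Let $h\in A$, let $r\in[1,k]$ be the distance from $y$ to $\CT(X)$, and put $X_0=\varpi^rX$. Then $X_0\in B_\kappa$, and the image of $X_0$ in $B_y/\varpi B_y$ is a nonzero nilpotent matrix. If $b\in B_y$ is fixed by $h$ modulo $\varpi^kB_y$, then $[X_0,b]\in\varpi^rB_y\subset\varpi B_y$. Therefore
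$$b\in\Fo+\Fo X_0+\varpi B_y\subset B_\kappa.$$
So every $h$-stable coset of $\varpi^kS_y$ in $S_y$ lies in $S_\kappa$. By (V1) and (V2), $V_{n,y}$ is the direct sum of the spaces of all the cosets, $h$ permutes the summands, and $V_{n,\kappa}$ is the sum over the cosets in $S_\kappa$. Only stable cosets contribute to the trace, so $t_{n,y}(h)=t_{n,\kappa}(h)$.
\end{proof}

\subsection{The multiplicity formula}
We need one representation whose multiplicity is known. It is constructed in Appendix \ref{app}.

\begin{prop}\label{principal}
If $G$ is quasi-split, there is a tempered representation $\pi_0$ with central character $\eta$ such that $m(\pi_0)=\wh(\pi_0)=1$ and $\CE_k(\pi_0)=0$ for all $k$.
\end{prop}

\begin{thm}\label{formula}
We have $m(\pi)=\wh(\pi)+\lim_{k\to\infty}\CE_k(\pi)$.
\end{thm}
\begin{proof}
Fix a standard family. For $\sigma\in\{y,\kappa\}$, choose a small $\Gamma_\sigma$-stable lattice $L_\sigma=\Fa_\sigma\oplus\Fb_\sigma\oplus S_\sigma^\circ$. Let $k$ be any integer so large that the following conditions hold.
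\begin{itemize}
\item $\varpi^k\in p^2\Fo$ and $[\varpi^kB_\sigma,L_\sigma]\subset p^2L_\sigma$.
\item $\varpi^kB_\sigma$ lies in a lattice on which the expansions of $\theta_\pi$ and, in the quasi-split case, $\theta_{\pi_0}$ at $1$ are valid.
\item For all $j\ge0$, the group $1+\varpi^{k+j}B_\sigma=\exp(\varpi^{k+j}B_\sigma)$ lies in $\ker\omega$ and acts trivially on $\varpi^{-j}\Fb_\sigma^\vee/\Fa_\sigma$.
\end{itemize}
Put $\tau=\varpi\delta$ and $\Lambda_\sigma=\delta^nL_\sigma+\varpi^kB_\sigma$, and fix $i\ge0$. Then
$$\tau^i\Lambda_\sigma=\delta^n\tau^iL_\sigma+\varpi^{k+2i}B_\sigma.$$
This lattice satisfies the hypothesis of \eqref{BCH}, and $\psi\circ\frac12\beta$ is trivial on it because $B\subset\Fg^f$. So $\psi(\langle f,\log(\cdot)\rangle)$ is a character of $\exp(\tau^i\Lambda_\sigma)$, whose eigenspace is $\pi_n(\tau^iL_\sigma)^{\Gamma_{\sigma,k+2i}}$. Since $\Ad(\gamma)f=\varpi^2f$, we have
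$$f+(\tau^i\Lambda_\sigma)^\perp=\varpi^{-2i}\Ad(\gamma^i)(f+\Lambda_\sigma^\perp).$$
Hence \eqref{germ} and \eqref{homog} give
$$\dim\pi_n(\tau^iL_\sigma)^{\Gamma_{\sigma,k+2i}}=\sum_\CO c_{\pi,\CO}(1)\,q^{i\dim\CO}\mu_\CO(f+\Lambda_\sigma^\perp).$$

The group $(\tau^i\Fb_\sigma)^\vee/\tau^i\Fa_\sigma\cong\varpi^{-2i}\Fb_\sigma^\vee/\Fa_\sigma$ has order $q^{24i}[\Fb_\sigma^\vee:\Fa_\sigma]$, and $\Gamma_{\sigma,k+2i}$ acts trivially on it. By Lemma \ref{trace}, the dimension above is this order times $\dim V_n(\tau^iS_\sigma^\circ)^{\Gamma_{\sigma,k+2i}}$. Also $[\Gamma_{\sigma,k}:\Gamma_{\sigma,k+2i}]=q^{6i}$. The lattices $\tau^iS_\sigma^\circ$ are dual to another standard family. Applying \eqref{local} to that family and to $k+2i$, we find that for each $i$ and all large $n$,
\begin{equation}\label{poly}
m(\pi)-\CE_{k+2i}(\pi)=\sum_\CO q^{-i(30-\dim\CO)}c_{\pi,\CO}(1)A_\CO(n),
\end{equation}
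where
$$A_\CO(n)=\sum_\sigma(-1)^{\dim\sigma}\frac{\mu_\CO(f+\Lambda_\sigma^\perp)}{[\Fb_\sigma^\vee:\Fa_\sigma]\,[\Gamma_\sigma:\Gamma_{\sigma,k}]}$$
depends neither on $i$ nor on the representation.

Write the right-hand side of \eqref{poly} as $\sum_{d=0}^{15}a_d(n)q^{-2di}$. The left-hand side does not depend on $n$. So the Vandermonde system for $0\le i\le15$ shows that each $a_d(n)$ is a constant $a_d$ for large $n$. Then \eqref{poly} holds with these constants for every $i$, and
$$m(\pi)-\lim_{i\to\infty}\CE_{k+2i}(\pi)=a_0.$$
If $G$ is not quasi-split, then $a_0=0$. Otherwise $a_0=\wh(\pi)A_{\CO}(n)$ for the regular orbit $\CO$. The same identity for $\pi_0$ shows that $A_\CO(n)=1$ for large $n$. Since $k$ may have either parity, the theorem follows.
\end{proof}

\section{The proof of the main theorems}\label{mainproof}

\subsection{The unitary similitude group case}
We first prove Theorem \ref{general}. By Theorem \ref{formula}, it suffices to show that $\CE_k(\Pi_1)=-\CE_k(\Pi_2)$ for every $k$.

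Embed a quadratic field $F'$ in both quaternion algebras, and let $h_1,h_2$ be the images of $h\in F'\smallsetminus F$. The values of $D$ and $\omega$, and membership in $\Omega_k$, agree at $h_1$ and $h_2$. The algebras $E[h_i]$ are both identified with $\mathcal A=F'\otimes_FE$, and in both cases $*$ is the tensor product of the two conjugations. Since $W_{\varepsilon_i}$ is free of rank one over $\mathcal A$, both centralizers are identified with
$$\{g\in\GL_3(\mathcal A)\colon g^\dagger g\in F^\times\}.$$
This identification preserves $f$, the form $\langle\cdot,\cdot\rangle$, characteristic polynomials and similitude factors. So the expansions of $\theta_{\Pi_1}$ at $h_1$ and of $\theta_{\Pi_2}$ at $h_2$ are opposite. Therefore $c_{\Pi_1}(h_1)=-c_{\Pi_2}(h_2)$, which proves Theorem \ref{general}.

For Theorem \ref{GU}, let $\Pi_i$ be the direct sum of the members of $\Pi_\phi(G_{\varepsilon_i})$. Theorem \ref{general} applies by (L2). By (L1) and the uniqueness of Whittaker models, $\wh(\Pi_1)=1$. \qed

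\subsection{The unitary group case}
Only the restriction of $\chi_E$ to the elements of norm one matters here, so we may take $\chi_E$ unitary and $\chi_F=1$. Let $\Pi_i'$ be the direct sum of the members of $\Pi_\phi(G'_{\varepsilon_i})$. Extend it by $\eta$ to the subgroup $G_i^+=E^\times G'_{\varepsilon_i}$, which consists of the elements whose similitude factor is a norm and has index two. Let $\Pi_i$ be the induced representation of $G_{\varepsilon_i}$, which is tempered. We have $G_{\varepsilon_i}=H_{\varepsilon_i}G_i^+$ and $H_{\varepsilon_i}\cap G_i^+=E^\times H'_{\varepsilon_i}$. So Frobenius reciprocity gives $m(\Pi_i)=m(\Pi'_i)$.

Choose $x_i\in G_{\varepsilon_i}\smallsetminus G_i^+$. The character of $\Pi_i$ vanishes outside $G_i^+$, and
$$\theta_{\Pi_i}(zg)=\eta(z)\big(\theta_{\Pi_i'}(g)+\theta_{\Pi_i'}(x_igx_i^{-1})\big)\qquad(z\in E^\times,\ g\in G'_{\varepsilon_i}).$$
Conjugation by $x_i$ preserves characteristic polynomials, so (L2) for $\mathrm U_6$ gives the hypothesis of Theorem \ref{general}. The restriction of $\Pi_1$ to $G'_{\varepsilon_1}$ is the sum of $\Pi_1'$ and its conjugate by $x_1$. By (L1), each summand has a one-dimensional space of Whittaker functionals. Hence $\wh(\Pi_1)=2$, and Theorem \ref{U} follows. \qed

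\section{The proof of the Euler--Poincar\'e formula}\label{EPproof}

Fix a standard family. Since $V_{n,\kappa}\subset V_{n,y}$, we can define
$$\partial_n\colon V_{n,\kappa}^{J,\sgn}\to V_{n,y}^K,\qquad v\mapsto\pr(K)v.$$
Let $C_n$ be its cokernel. We will show that for large $n$ the space $C_n$ has dimension $m(\pi)$ and $\partial_n$ is injective. This proves Theorem \ref{EP}.

\subsection{The cokernel}
The vectors $v-jv$, for $v\in V$ and $j\in J$, span $V^{J,\sgn}\oplus\ker\pr(I)$, and $\pr(K)$ kills the second summand. Since $K$ and $J$ generate $\Gamma$, Lemma \ref{embed} gives
$$V_\Gamma=V^K/\pr(K)V^{J,\sgn}=\varinjlim C_n.$$

\begin{prop}
For large $n$ the map $C_n\to C_{n+1}$ is surjective. Consequently $\dim C_n=m(\pi)$ for large $n$.
\end{prop}
\begin{proof}
The second assertion follows from the first, since the $C_n$ are finite-dimensional.

For a vertex $z=gy$ and $v\in V_{n+1,z}$, let $[v]_z\in C_{n+1}$ be the class of $\pr(K)g^{-1}v$. If $v\in V_{n+1,\kappa}$ and $j\in J\smallsetminus I$, then
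$$\pr(K)(v-jv)=\pr(K)(1-j)\pr(I)v$$
lies in the image of $\partial_{n+1}$. As $\Gamma$ is transitive on oriented edges, we obtain
\begin{equation}\label{move}
[v]_z=[v]_{z'}\qquad\text{for }v\in V_{n+1,\{z,z'\}}.
\end{equation}

By (V4), $V_{n+1,y}=V_n[S_y^+]$. By (V1) and the compactness of $S_y^+$, it is enough to find, for each $s\in S_y^+$, a ball $\CB\subset S_y^+$ containing $s$ such that $[v]_y$ comes from $C_n$ for all $v\in V_n[\CB]$ and all large $n$. Write $s=z_0+z_1e+z_2e^2$. There are three cases.

\textbf{Case 1:} $z_0\ne0$. Choose $Y\in\Fh_0$ with $\psi(\langle s,Y\rangle)\ne1$, and take $\CB=s+S$ with $Y\in S^\circ$. By (V3), the element $\exp(\varpi^nY)$ of $K$ acts on $V_n[\CB]$ by a scalar different from $1$. Hence $[v]_y=0$.

\textbf{Case 2:} $z_0=0$ and $s\notin\CZ$. By Lemma \ref{support}, we can arrange that $V_n[\CB]=0$.

\textbf{Case 3:} $s\in\CZ$. There is a path $y=y_0,\dots,y_r$ with $s\in S_{y_j}^+$ for all $j$ and $s\in S_{y_r}$. Indeed, for $s=0$ we take $r=0$, and otherwise we use (T2). Take $\CB$ inside all these lattices. Then \eqref{move} gives $[v]_y=[v]_{y_r}$. This class comes from $C_n$, because $v\in V_{n,y_r}$.
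\end{proof}

\subsection{The kernel}
This is the only step that uses the estimate \eqref{decay}.

\begin{prop}
For large $n$ the map $\partial_n$ is injective.
\end{prop}
\begin{proof}
We may assume that $B_y=M_2(\Fo)$ and that $B_\kappa$ consists of the matrices that are upper triangular modulo $\varpi$. Put
$$w=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad\iota=\begin{pmatrix}0&1\\\varpi&0\end{pmatrix}\in J,\quad a=w\iota=\begin{pmatrix}\varpi&0\\0&1\end{pmatrix},\quad N_0=\begin{pmatrix}1&\Fo\\0&1\end{pmatrix}.$$
Let $\bar v\in\ker\partial_n$. Since $K=I\sqcup N_0wI$, we have $\bar v+q\pr(N_0)w\bar v=0$. Since $\iota\bar v=-\bar v$, this says that
\begin{equation}\label{steinberg}
\pr(N_0)a\bar v=q^{-1}\bar v.
\end{equation}

We now lift this relation to $\pi$. Let $R=S_\kappa^\circ$. Using \eqref{modules}, let $\Fa\subset\Fu$ be the lattice $\Fo^3\oplus(B_\kappa\cap B^0)^3$, and put $L=\Fa\oplus\Fa^\vee\oplus R$. Then $L$ is $I$-stable, and it is the direct sum of its intersections with the eigenspaces of $\Ad a$. Moreover $[\Fa+a\Fa:\Fa]=q^3$. Let $v\in\pi_n(\Fa,R)$ be the lift of $\bar v$ given by Lemma \ref{embed}, so that $av\in\pi_n(a\Fa,aR)$.

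Choose $I$-stable graded lattices $\Fa'\supset\Fa+a\Fa$ and $R'\subset R\cap aR$. The vector
$$\pr(\Fa')\big(\pr(N_0)av-q^{-1}v\big)$$
lies in $\pi_n(\Fa',R')$, and its image in $V$ is zero by \eqref{steinberg}. So it is zero. Apply $\pr(L)$ and Lemma \ref{projection}, noting that $\pr(L)$ and $\pr(\Fa')$ commute with $N_0$. We get
\begin{equation}\label{lift}
\pr(N_0)\pr(L)av=q^{-1}[\Fa+a\Fa:\Fa]^{-1}v=q^{-4}v.
\end{equation}

The element $a$ determines a Siegel parabolic subgroup of $G$. Its unipotent radical $N\supset N_0$ is abelian, of dimension $9$ by \eqref{modules}, and $\Ad a$ acts on $\Fn$ by $\varpi$. The group $K_n(L)$ has an Iwahori factorization $K^+K^0K^-$ with respect to this parabolic subgroup, and $\xi_n$ is trivial on $K^\pm$. As $a$ centralizes $K^0$ and $a^{-1}K^-a\subset K^-$, we have $\pr(L)av=\pr(K^+)av$.

Put $N_1=N_0K^+$. Then \eqref{lift} reads $\pr(N_1)av=q^{-4}v$. Since $aN_1a^{-1}\subset N_1$, iteration gives $\pr(N_1)a^jv=q^{-4j}v$. Therefore
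$$|(\pi(a^j)v,v)|=q^{-4j}(v,v)\qquad(j\ge1).$$
By \eqref{decay}, the left-hand side is $O(q^{-9j/2}j^d)$. Hence $v=0$.
\end{proof}

\appendix

\section{The proof of Proposition \ref{principal}}\label{app}

Let $G$ be quasi-split. Let $\pi_0$ be induced from a unitary character $\chi$ of a Borel subgroup, with $\chi|_{Z_G}=\eta$. We specify $\chi$ below. Then $\pi_0$ is tempered, and $\wh(\pi_0)=1$ by Rodier's heredity theorem (see \cite[\S1]{CS}).

\subsection{The germs}
The character of $\pi_0$ is supported on the union of the Borel subgroups, which is closed. The characteristic polynomial of an element of this union has the form $\prod_{i=1}^3(x-\mu_i)(x-\lambda\bar\mu_i^{-1})$ with $\mu_i\in E^\times$. A regular elliptic $h\in B^\times$ has two distinct eigenvalues, each of multiplicity three. Either they are not in $E$, or each satisfies $\mu=\lambda(h)\bar\mu^{-1}$. In neither case does the polynomial have the above form. So $\theta_{\pi_0}$ vanishes near $h$, and $\CE_k(\pi_0)=0$.

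\subsection{The multiplicity}
By the Bruhat decomposition, every $U$-orbit of Borel subgroups contains a Borel subgroup $Q$ which contains the torus $\{\diag(t,1,t^{-1})\colon t\in F^\times\}$. Such $Q$ fall into finitely many $M$-orbits, and $Q\mapsto Q\cap M$ identifies each orbit with the flag variety of $M$. A point of that variety is a pair
$$(\ell_1,\ell_2)\in\mathbb P^1(E)\times\mathbb P^1(F),$$
consisting of a line in the first block and an isotropic line in the second. The group $\Gamma$ has three orbits on these pairs, so $H$ has finitely many orbits of Borel subgroups. The stabilizer of $Q$ is $H_Q=(H_0\cap Q)\ltimes(U\cap Q)$.

The orbits filter $\pi_0\otimes(\omega\otimes\xi)^{-1}$ by representations compactly induced from characters of the groups $H_Q$. By Frobenius reciprocity for $\Ext$ (see \cite[\S2]{Pr}), the groups $\Ext^*_{H/Z_G}(\,\cdot\,,\mathbb C)$ of such a piece are $\Ext^*_{H_Q/Z_G}(\nu_Q,\mathbb C)$. Here $\nu_Q$ is the product of $(\omega\otimes\xi)^{-1}$, a conjugate of $\chi$, and a positive modulus character. The group $H_Q/Z_G$ is an extension of a torus by a unipotent group. So all these $\Ext$ groups vanish if $\nu_Q\ne1$.

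\textbf{Case 1:} $\ell_1$ is isotropic. Then $H_0\cap Q$ contains the image of a noncentral cocharacter. The condition that $\nu_Q$ be trivial on the image of $\Fo^\times$ confines $\chi$ to a coset of a subgroup of infinite index in the group of unitary characters trivial on $Z_G$. Finitely many such cosets cannot exhaust the choices of $\chi$. We choose $\chi$ so that $\nu_Q\ne1$ for all orbits of this kind.

\textbf{Case 2:} $\ell_1$ is not isotropic and $U\cap Q\ne1$. Since $\Fg_{-1}$ generates $\bar\Fu$, the Lie algebra of $Q$ meets $\Fg_1=\Hom_E(W,W)$ in a nonzero subspace. This subspace is stable under $Q\cap M$, so it contains the highest weight space $\Hom_E(W/\ell_2,\ell_1)$. The trace is nonzero on that space, because $\ell_1\ne\ell_2$. So $\xi$ is nontrivial on $U\cap Q$, and $\nu_Q\ne1$.

\textbf{Case 3:} $\ell_1$ is not isotropic and $U\cap Q=1$. Then $Q$ lies in the parabolic subgroup opposite to $P$. The group $\Gamma$ acts simply transitively on $(\mathbb P^1(E)\smallsetminus\mathbb P^1(F))\times\mathbb P^1(F)$. So there is exactly one such orbit, and its stabilizer is $Z_G$. It contributes $\mathbb C$ in degree zero.

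The long exact sequences of the filtration now give $m(\pi_0)=1$. \qed

\end{document}
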